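\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
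\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Alg}{\mathfrak{Alg}}

\begin{document}

\title[Universality of moduli spaces of unstable sheaves]{Universality of moduli spaces of sheaves of fixed Harder--Narasimhan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indecomposable sheaves on a projective variety $W$ with two stable Harder--Narasimhan factors have quasi-projective moduli spaces, once the type and the dimension of the endomorphism algebra are fixed. We prove that on every nonsingular $W$ of positive dimension, except rational and elliptic curves, these spaces are universal: each scheme of finite type over $\Qbar$ is the image of an open subscheme of one of them under a smooth morphism. On any curve of genus $g\geq 2$ this holds for all slopes whose difference lies in $(0,2g-2)\setminus\{g-1\}$, and every variety over $\Qbar$ occurs as a component, up to stable birational equivalence and a power of the Jacobian.
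\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a nonsingular complex projective variety with an ample line bundle. Geometric invariant theory (GIT) classifies the semistable sheaves on $W$, and the remaining torsion free sheaves are sorted by their Harder--Narasimhan type $\tau$. Hoskins and Kirwan \cite{HK} showed that the sheaves of type $\tau$ form a union $R_\tau$ of connected components of an unstable GIT stratum, and studied the problem of taking its quotient. The categorical quotient forgets all extension data, and to obtain finer moduli spaces they gave the sheaves an auxiliary rigidification.

Moduli spaces without rigidification have since been constructed using non-reductive GIT \cite{BDHK,BHK,CM,HHJ,HJ,Jackson,Qiao}. The basic case is that of a type $\tau$ of length two. Here there is a quasi-projective moduli scheme $M_{\tau,h}$ for the non-split extensions
\[0\to\cF\to\cG\to\cE\to0\]
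of type $\tau$ with $\cE$ and $\cF$ stable and $\dim\End\cG=h+1$ \cite{Jackson,Qiao}. Much less is known about the geometry of these spaces than about their existence. For bundles of rank two on a general curve they are reduced, and they are nonsingular and irreducible when the relevant Brill--Noether number is positive; on special curves they can be non-reduced \cite{BMN}. In higher rank there are a smoothness criterion and some families of nonsingular examples \cite{BR}. There are also results on the related twisted Brill--Noether loci \cite{BN,HHN} and on the cohomology of non-reductive quotients of nonsingular varieties \cite{Hamilton}.

In this paper we show that, on one fixed base $W$, the spaces $M_{\tau,h}$ are as complicated as arbitrary schemes. Assume that $W$ has positive dimension. If $W$ is a rational or elliptic curve then every $M_{\tau,h}$ is empty. For every other $W$, and every scheme $X$ of finite type over $\Qbar$, we prove that some $M_{\tau,h}$ has an open subscheme with a smooth surjective morphism to $X_\CC$ (Theorem \ref{main}). In particular Murphy's law, in the sense of Vakil \cite{Vakil}, holds for moduli of unstable sheaves on $W$. This applies to vector bundles on any curve of genus $g\geq2$, however general, and on the projective plane, although in these cases all moduli spaces of stable bundles are nonsingular.

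On a curve of genus $g\geq 2$ with Jacobian $J$ we obtain more. For every irreducible variety $X$ over $\Qbar$, some $M_{\tau,h}$ has a component stably birational to $X_\CC\times J^n$ for some $n$ (Theorem \ref{birational}). No other way of dividing the indecomposable bundles into orbit spaces avoids these components (Remark \ref{unavoidable}). Moreover universality is not confined to special types. The difference of the two slopes must lie in $(0,2g-2]$, and any given $X$ occurs for all sufficiently large ranks provided this difference stays away from $0$, $g-1$ and $2g-2$ (Theorem \ref{slopes}). We do not settle the case where the difference equals $g-1$.

The proof relates $M_{\tau,h}$ by smooth morphisms to the moduli stack of associative algebras of dimension $h$. Given a suitable algebra $\Lambda$ we construct a semistable sheaf $\cV$ with $\End\cV=\Lambda$, and stable sheaves $\cE$ and $\cF$ with
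\[\cE\twoheadrightarrow\cV\hookrightarrow\cF,\qquad \Hom(\cE,\cF)=\End\cV.\]
The main point is that a deformation of $(\cE,\cF)$ which preserves these homomorphisms must preserve $\cV$. It therefore induces a deformation of $\Lambda$, and every deformation of $\Lambda$ arises in this way. The strategy of transporting Mn\"ev's theorem \cite{Mnev,LV} along smooth morphisms is Vakil's \cite{Vakil}. Realising an algebra as an endomorphism algebra is a classical theme in representation theory (see for example \cite{Brenner}); what we need is to control the deformations of the realisation, and to do so with stable sheaves.

The paper is arranged as follows. In \S\ref{sec moduli} we recall the spaces $M_{\tau,h}$ and their local equations, and in \S\ref{sec algebras} we encode an affine scheme by a family of algebras. The sheaves $\cV$ are constructed in \S\ref{sec core}, and \S\ref{sec pairs} compares the deformations of $(\cE,\cF)$ with those of $\Lambda$. Both sections use a collection of stable sheaves on $W$ whose existence is proved in \S\ref{sec systems}. Finally \S\ref{sec main} contains the universality theorems.

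\section{Sheaves of Harder--Narasimhan length two}\label{sec moduli}

In this section we fix notation and collect the facts we need about the moduli spaces. Throughout, $W$ is a connected nonsingular complex projective variety of positive dimension with a fixed ample line bundle. Sheaves are coherent, stability is in the sense of Gieseker, and stable sheaves are taken to be torsion free \cite{HL}. We write $P(\cG)$ for the Hilbert polynomial of $\cG$, and compare polynomials by their values at large integers.

\subsection{Infinitesimal deformations}\label{prelim}
The letters $R$ and $R'$ denote local Artinian $\CC$-algebras with residue field $\CC$. A deformation $\cG_R$ of $\cG$ is an $R$-flat sheaf on $W_R=W\times\Spec R$ with closed fibre $\cG$. A homomorphism of $R$-flat sheaves which is injective on the closed fibre is injective and has $R$-flat cokernel.

Let $\cG_T$ and $\cH_T$ be flat families of sheaves on $W$ over a scheme $T$, with fibres $\cG$ and $\cH$ at a closed point. Near this point there is a finite complex of free $\cO_T$-modules
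\begin{equation}\label{complex}
K^0\xrightarrow{d^0}K^1\xrightarrow{d^1}K^2\to\cdots,\qquad \rk K^i=\dim\Ext^i(\cG,\cH),
\end{equation}
which computes the groups $\Ext^i$ after any affine base change. This has two consequences for deformations.
\begin{enumerate}
\item[(a)] The map $\Hom(\cG_R,\cH_R)\to\Hom(\cG,\cH)$ is surjective if and only if $d^0$ vanishes over $R$. In that case $\Hom(\cG_R,\cH_R)$ is free over $R$ and commutes with base change.
\item[(b)] If $\Ext^2(\cG,\cH)=0$ and $R'\to R$ is surjective, then $\Ext^1(\cG_{R'},\cH_{R'})\to\Ext^1(\cG_R,\cH_R)$ is surjective.
\end{enumerate}

\subsection{The moduli spaces}
Let $\tau=(P_1,P_2)$ be a Harder--Narasimhan type, and let $\cF$ and $\cE$ be stable with Hilbert polynomials $P_1$ and $P_2$. An extension $\cG$ of $\cE$ by $\cF$ is indecomposable exactly when it is non-split, and then $\End\cG=\CC\oplus\Hom(\cE,\cF)$.

\begin{defn}
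Let $\fB_{\tau,h}$ be the stack of such pairs $(\cE,\cF)$ with $\dim\Hom(\cE,\cF)=h$. It is the locally closed substack of the stack of all pairs of stable sheaves which is defined, near each of its points, by the equation $d^0=0$ in (\ref{complex}). It is a $(\CC^*)^2$-gerbe over a locally closed subscheme $B_{\tau,h}$ of the product of the two moduli spaces of stable sheaves.
\end{defn}

On a curve $B_{\tau,h}$ is a twisted Brill--Noether stratum with its determinantal scheme structure.

Now consider flat families of extensions which are non-split on each fibre and whose factors form a family in $\fB_{\tau,h}$. The \'etale sheafification of the functor of their isomorphism classes is represented by a quasi-projective scheme $M_{\tau,h}$. This is the main theorem of Qiao \cite{Qiao}; the underlying variety was constructed by Jackson \cite{Jackson}. If $T\to\fB_{\tau,h}$ is a family of pairs then, locally on $T$,
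\begin{equation}\label{local M}
M_{\tau,h}\times_{B_{\tau,h}}T=\{[\xi]\in\PP(K^1): d^1\xi=0\},
\end{equation}
the scheme of nonzero extension classes up to scalars (cf.\ \cite{Lange}).

\begin{lemma}\label{M to B}
Let $(\cE,\cF)$ be a point of $\fB_{\tau,h}$ with $\Ext^1(\cE,\cF)\neq0$. Suppose that $\Ext^1(\cE_R,\cF_R)\to\Ext^1(\cE,\cF)$ is surjective for every deformation $(\cE_R,\cF_R)$ in $\fB_{\tau,h}$. Then $M_{\tau,h}\to B_{\tau,h}$ is smooth and surjective over a neighbourhood of $(\cE,\cF)$.
\end{lemma}
\begin{proof}
Let $T$ be a smooth chart of $\fB_{\tau,h}$ at the given point. Over each infinitesimal neighbourhood of this point, $\ker d^1$ maps onto the fibre of $K^1$, so $d^1$ vanishes there by Nakayama's lemma. Hence $d^1=0$ near the point, and (\ref{local M}) is a projective bundle.
\end{proof}

By \S\ref{prelim}(b) the surjectivity hypothesis holds whenever $\Ext^2(\cE,\cF)=0$.

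\section{Moduli of directed algebras}\label{sec algebras}

Let $\Alg_h$ be the algebraic stack over $\CC$ of associative unital algebras which are locally free of rank $h$. In this section we show that any affine scheme over $\Qbar$ is a smooth image of an open substack of some $\Alg_h$. The first half of the proof is the von Staudt construction which underlies Mn\"ev's theorem \cite{Mnev,LV}.

\begin{defn}
A \emph{directed algebra} over a commutative ring is an algebra $\Lambda$ with orthogonal idempotents $e_1,\dots,e_t$ of sum $1$, such that the modules $\Lambda_{ji}=e_j\Lambda e_i$ are free of finite rank, $\Lambda_{ji}=0$ for $j<i$, and $e_i$ is a basis of $\Lambda_{ii}$.
\end{defn}

\begin{prop}\label{algebras}
Let $X$ be a nonempty affine scheme of finite type over $\Qbar$. There are integers $t,h$, a complex scheme $Y$ and a directed $\cO_Y$-algebra of rank $h$ with $t$ idempotents such that
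\begin{enumerate}
\item[i)] $Y$ is a torsor under a torus over $X_\CC\times\mathrm{PGL}(3)$;
\item[ii)] the morphism $Y\to\Alg_h$ is smooth, with open image $\fX$ say, and $Y\to X_\CC$ descends to a smooth surjective morphism $\fX\to X_\CC$;
\item[iii)] for any field $k\supseteq\CC$, the fibre of $Y$ over a $k$-point of $\fX$ is a $k$-rational variety.
\end{enumerate}
\end{prop}
\begin{proof}
The scheme $X$ descends to a number field. Regarding the result as a $\mathbb{Q}$-scheme, we see that $X_\CC$ is open and closed in the complexification of an affine scheme of finite type over $\mathbb{Z}$. So we may assume that $X$ is defined over $\mathbb{Z}$. Write each defining equation as an equality of polynomials with non-negative coefficients, and introduce variables for the intermediate sums and products. Then $X$ is defined by equations of the form
\begin{equation}\label{equations}
x_ax_b+x_c=x_d,
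\end{equation}
in which each symbol is a variable or one of the constants $0$ and $1$.

\emph{A configuration in the plane.} Start with four points of $\PP^2$ in general position. A unique element of $\mathrm{PGL}(3)$ takes them to the affine points $(0,0)$, $(1,1)$ and the points at infinity of the two axes. By joins and intersections we obtain the axes, the line at infinity, the diagonal, the vertical line through $(1,1)$ and the point $(1,0)$. For each variable $x$ add a point $(x,0)$ on the first axis, required not to lie at infinity.

For each variable or constant $x$ construct in turn the vertical line through $(x,0)$, the point $(x,x)$, the horizontal line through it, the points $(0,x)$ and $(1,x)$, the line joining $(1,x)$ to the origin, and its point at infinity. For each equation (\ref{equations}) construct the line through $(0,x_c)$ of slope $x_a$ and its intersection with the vertical line through $(x_b,0)$. Require this point to lie on the horizontal line through $(0,x_d)$.

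Each construction joins two points, or intersects two lines, which are distinct for all values of the variables. So we have finite sets of points $p$ and lines $l$ and a set $\Sigma$ of pairs $(p,l)$ with the following property. The scheme of configurations with $p\in l$ for all $(p,l)\in\Sigma$ has an invariant open subscheme $I$ which is equivariantly isomorphic to $X_\CC\times\mathrm{PGL}(3)$.

\emph{The algebras.} Take as indices a symbol $u$, the points $p$, a symbol $v$ and the lines $l$, in this order. Prescribe the ranks
\[\rk\Lambda_{vu}=3,\qquad \rk\Lambda_{pu}=\rk\Lambda_{vp}=\rk\Lambda_{lv}=\rk\Lambda_{lu}=1,\]
and let $\rk\Lambda_{lp}$ be $0$ if $(p,l)\in\Sigma$ and $1$ otherwise. For each of these indices $w$ add an index $w'$ at the beginning of the order, and let the ranks of the $\Lambda_{ww'}$ be distinct integers greater than $3$. All other $\Lambda_{ji}$ with $j\neq i$ are zero. Because of the indices $w'$, no nontrivial permutation of the indices preserves the matrix of ranks.

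After bases are chosen, a multiplication is given by the following constants: a vector $\pi_p\in\CC^3$ for $\Lambda_{vp}\Lambda_{pu}$, a covector $\lambda_l$ for $\Lambda_{lv}\Lambda_{vu}$, and, when $(p,l)\notin\Sigma$, scalars $s_{pl}$ and $r_{pl}$ for $\Lambda_{lv}\Lambda_{vp}$ and $\Lambda_{lp}\Lambda_{pu}$. Associativity imposes conditions only on the products $\Lambda_{lv}\Lambda_{vp}\Lambda_{pu}$, namely
\[\lambda_l(\pi_p)=0\quad\text{if }(p,l)\in\Sigma,\qquad \lambda_l(\pi_p)=s_{pl}r_{pl}\quad\text{otherwise}.\]
Let $Y$ be the open subscheme of solutions where all $\pi_p$, $\lambda_l$ and $s_{pl}$ are nonzero and the configuration $([\pi_p],[\lambda_l])$ lies in $I$. On $Y$ the $r_{pl}$ are determined by the other constants, so $Y\to I$ is a torsor under a torus. This proves (i).

\emph{Descent.} A lift of an algebra to $Y$ consists of idempotents and bases of the $\Lambda_{ji}$, subject to an open condition. Complete systems of orthogonal idempotents, and bases, lift along surjections $R'\to R$. Hence $Y\to\Alg_h$ is smooth.

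Consider two lifts of the same $R$-algebra. By the Krull--Schmidt theorem the two systems of primitive idempotents are conjugate up to a permutation. This permutation preserves the matrix of ranks, so it is trivial. The two sets of constants therefore differ by changes of basis, and the two configurations differ by an element of $\mathrm{PGL}(3,R)$. Thus the two morphisms $Y\times_{\fX}Y\to X_\CC$ agree on all Artinian points, and so they are equal. It follows that $Y\to X_\CC$ descends to $\fX$. The descended morphism is smooth and surjective by (i), which proves (ii).

Finally let $\Lambda$ be a $k$-point of $\fX$, with radical $\mathfrak{r}$. The Galois group of $k$ permutes the primitive idempotents of $(\Lambda/\mathfrak{r})\otimes\overline{k}$ and preserves the matrix of ranks. So it acts trivially and $\Lambda/\mathfrak{r}\cong k^t$. The lifts of these idempotents to $\Lambda$ form a torsor under $1+\mathfrak{r}$, which is an affine space. Over it the choices of bases form a torsor under a product of general linear groups. This proves (iii).
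\end{proof}

\section{Sheaves with a prescribed algebra of endomorphisms}\label{sec core}

We now realise a directed algebra as the endomorphism algebra of an iterated extension of stable sheaves. We first state the properties required of these sheaves.

\subsection{Systems of stable sheaves}

\begin{defn}
A \emph{system} is a sequence $\cS_0,\cS_1,\dots,\cS_{t+1}$ of stable sheaves on $W$ such that $\Hom(\cS_\alpha,\cS_\beta)=0$ for $\alpha\neq\beta$ and $\cS_1,\dots,\cS_t$ have the same Hilbert polynomial.
\end{defn}

Greek indices run from $0$ to $t+1$, and the indices $i,j$ from $1$ to $t$. Let $\cA$ be the category of sheaves with a finite filtration whose quotients belong to the system. The $\cS_\alpha$ are mutually orthogonal and have only scalar endomorphisms, so Ringel's simplification theorem \cite[1.2]{Ringel} applies: $\cA$ is closed under kernels, cokernels and extensions, and is an abelian category of finite length whose simple objects are the $\cS_\alpha$. We write $[\cG:\cS_\alpha]$ for multiplicities in $\cA$.

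Fix deformations $\cS_{\alpha,R}$. A sheaf $\cG$ on $W_R$ is \emph{layered} if it has a filtration
\[0=\cG^{(-1)}\subseteq\cG^{(0)}\subseteq\dots\subseteq\cG^{(t+1)}=\cG,\qquad \cG^{(\alpha)}/\cG^{(\alpha-1)}\cong\cS_{\alpha,R}^{\oplus m_\alpha}.\]
Such a sheaf is $R$-flat. When we consider two layered sheaves together, the deformations $\cS_{\alpha,R}$ are the same for both. We say that $\cG$ lies \emph{below} $\cH$ if every index occurring in $\cG$ is smaller than every index occurring in $\cH$.

\begin{defn}
A system is \emph{$h$-admissible} if the following conditions hold, where $R'\to R$ is any surjection.
\begin{enumerate}
\item[(A1)] Every deformation of $\cS_\alpha$ over $R$ lifts to $R'$.
\item[(A2)] If $\cG_{R'}$ and $\cH_{R'}$ are layered and $\cG_{R'}$ lies below $\cH_{R'}$, then the map $\Ext^1(\cH_{R'},\cG_{R'})\to\Ext^1(\cH_R,\cG_R)$ is surjective.
\item[(A3)] If $\cG$ is layered over $\CC$ and lies below $\cS_\beta$, then each nonzero map $\cG\to\cS_i$ induces a map $\Ext^1(\cS_\beta,\cG)\to\Ext^1(\cS_\beta,\cS_i)$ of rank at least $h$.
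\item[(A4)] If $\cH$ is layered over $\CC$ and $\cS_0$ lies below $\cH$, then each nonzero map $\cS_i\to\cH$ induces a map $\Ext^1(\cH,\cS_0)\to\Ext^1(\cS_i,\cS_0)$ of rank at least $h$.
\end{enumerate}
\end{defn}

The last two conditions are used through the following observation.

\begin{lemma}\label{generic}
Let $b:A\times\Xi\to A'$ be a bilinear map of finite-dimensional vector spaces. If $b(a,-)$ has rank at least $\dim A$ for each nonzero $a$, then $b(-,\xi)$ is injective for general $\xi$.
\end{lemma}
\begin{proof}
The set $\{([a],\xi):b(a,\xi)=0\}\subseteq\PP(A)\times\Xi$ has dimension less than $\dim\Xi$.
\end{proof}

\subsection{Standard sheaves}
Let $\Lambda$ be a directed $R$-algebra with $t$ idempotents. A \emph{$\Lambda$-sheaf} is a sheaf $\cV$ on $W_R$ with an $R$-algebra homomorphism $\Lambda\to\End\cV$. Put
\[f_j=e_1+\dots+e_{j-1},\qquad \Gamma_j=f_j\Lambda f_j,\qquad \cV_j=e_j\cV,\qquad \cN_j=e_j\Lambda f_j\otimes_{\Gamma_j}f_j\cV,\]
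and put $f_{t+1}=1$ and $\Gamma_{t+1}=\Lambda$. The sheaf $\cN_j$ depends only on the $\Gamma_j$-sheaf $f_j\cV$, and its formation commutes with base change. To extend a $\Gamma_j$-sheaf to a $\Gamma_{j+1}$-sheaf is to give a sheaf $\cV_j$ and a homomorphism $\cN_j\to\cV_j$.

\begin{defn}
A $\Lambda$-sheaf $\cV$ is \emph{standard} if for each $j$ this homomorphism fits into an exact sequence
\begin{equation}\label{standard}
0\to\cN_j\to\cV_j\to\cS_{j,R}\to0
\end{equation}
in which $\cS_{j,R}$ is a deformation of $\cS_j$.
\end{defn}

\begin{lemma}\label{layers}
If the sequences (\ref{standard}) exist for all indices less than $j$, then $\cN_j$ is layered with quotients $\Lambda_{ji}\otimes_R\cS_{i,R}$ for $i<j$. A standard $\Lambda$-sheaf has a filtration by $\Lambda$-subsheaves with quotients $\Lambda e_i\otimes_R\cS_{i,R}$ for $i=1,\dots,t$. In particular it is layered and $\Lambda$ acts on it faithfully.
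\end{lemma}
\begin{proof}
Suppose inductively that the $\Gamma_j$-sheaf $f_j\cV$ has a filtration with quotients $\Gamma_je_i\otimes_R\cS_{i,R}$ for $i<j$. The stalks of these quotients are flat over $\Gamma_j$, since $\cS_{i,R}$ is flat over $R$. Applying $\Gamma_{j+1}f_j\otimes_{\Gamma_j}-$ therefore gives a filtration of $f_j\cV\oplus\cN_j$ with quotients $\Gamma_{j+1}e_i\otimes_R\cS_{i,R}$. Multiplying by $e_j$ gives the statement about $\cN_j$. If (\ref{standard}) exists for $j$ as well, then $f_j\cV\oplus\cN_j$ is a subsheaf of $f_{j+1}\cV$ with quotient $\cS_{j,R}=\Gamma_{j+1}e_j\otimes_R\cS_{j,R}$, and the induction continues.
\end{proof}

\begin{prop}\label{core}
Suppose that the system is $h$-admissible, and let $\Lambda$ be a directed $\CC$-algebra of dimension $h$ with $t$ idempotents. Then there is a standard $\Lambda$-sheaf $\cV$ with $\End\cV=\Lambda$.
\end{prop}
\begin{proof}
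We choose the extensions (\ref{standard}) one after another. For $i<j$ we have $\dim\Hom(\cN_j,\cS_i)\leq[\cN_j:\cS_i]\leq h$. By (A3) and Lemma \ref{generic}, for a general extension all the connecting maps
\[\Hom(\cN_j,\cS_i)\to\Ext^1(\cS_j,\cS_i),\qquad i<j,\]
are injective. Then $\Hom(\cV_j,\cS_i)$ is zero for $i\neq j$ and one-dimensional for $i=j$. Hence
\[\dim\End\cV=\sum_j\dim\Hom(\cV_j,\cV)\leq\sum_j[\cV:\cS_j]=h.\]
Since $\Lambda$ acts faithfully, $\Lambda\to\End\cV$ is an isomorphism.
\end{proof}

\section{Pairs of sheaves with a given core}\label{sec pairs}

In this section we fix an $h$-admissible system, a directed $\CC$-algebra $\Lambda$ of dimension $h$ and a standard $\Lambda$-sheaf $\cV$ with $\End\cV=\Lambda$.

\begin{defn}
A \emph{pair with core $\cV$} is a pair of sheaves $(\cE,\cF)$ with exact sequences
\[0\to\cS_0\to\cE\to\cV\to0,\qquad 0\to\cV\to\cF\to\cS_{t+1}\to0.\]
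We denote the composite $\cE\to\cV\to\cF$ by $\phi$.
\end{defn}

\subsection{Deformations of a pair}
The rank of a homomorphism can usually increase under deformation. The orthogonality of the system prevents this for $\phi$, even infinitesimally.

\begin{prop}\label{rigidity}
Let $(\cE_R,\cF_R)$ be a deformation of a pair with core $\cV$, and suppose that $\phi$ lifts to $\phi_R:\cE_R\to\cF_R$. Then the kernel, image and cokernel of $\phi_R$ are deformations $\cS_{0,R}$, $\cV_R$ and $\cS_{t+1,R}$ of $\cS_0$, $\cV$ and $\cS_{t+1}$. The natural map $\End\cV_R\to\Hom(\cE_R,\cF_R)$ is bijective.
\end{prop}
\begin{proof}
Choose ideals $R=I_0\supset I_1\supset\dots\supset I_r=0$ with one-dimensional quotients. By flatness they give filtrations of $\cE_R$ and $\cF_R$ with $r$ quotients, each isomorphic to $\cE$ and to $\cF$ respectively. So $\cE_R$ and $\cF_R$, viewed as $\cO_W$-modules, belong to $\cA$, and so does the cokernel $\cQ$ of $\phi_R$. As $\cS_{t+1}$ does not occur in $\cE_R$,
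\[[\cQ:\cS_{t+1}]=[\cF_R:\cS_{t+1}]=r.\]
Thus the rank of $\cQ$ as an $\cO_W$-module is at least $r\rk\cS_{t+1}$. On the other hand there are $r$ surjections
\[\cS_{t+1}\cong(I_a/I_{a+1})\otimes_R\cQ\longrightarrow I_a\cQ/I_{a+1}\cQ.\]
Each must preserve the rank, and so is an isomorphism because $\cS_{t+1}$ is torsion free. By descending induction every map $I_a\otimes_R\cQ\to\cQ$ is injective, so $\cQ$ is flat. It follows that the image and kernel of $\phi_R$ are flat, with closed fibres $\cV$ and $\cS_0$.

The kernel of $\phi_R$ has only the composition factor $\cS_0$, which does not occur in $\cF_R$. Its cokernel has only the factor $\cS_{t+1}$, which does not occur in $\cE_R$. Hence each homomorphism $\cE_R\to\cF_R$ kills $\ker\phi_R$ and has image in $\cV_R$.
\end{proof}

In particular, taking $R=\CC$, we have $\Hom(\cE,\cF)=\Lambda$.

\begin{prop}\label{smooth}
Let $(\cE,\cF)$ be a pair with core $\cV$. Suppose that $\cE$ and $\cF$ are stable and that $\tau=(P(\cF),P(\cE))$ is a Harder--Narasimhan type. Then the rule
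\[(\cE',\cF')\longmapsto\End\big(\mathrm{image}(\Hom(\cE',\cF')\otimes\cE'\to\cF')\big)\]
defines a smooth morphism from an open neighbourhood of $(\cE,\cF)$ in $\fB_{\tau,h}$ to $\Alg_h$, which takes $(\cE,\cF)$ to $\Lambda$. Moreover, for every deformation $(\cE_R,\cF_R)$ in $\fB_{\tau,h}$ the sheaves $\cE_R$ and $\cF_R$ are layered with respect to the same deformations $\cS_{\alpha,R}$.
\end{prop}
\begin{proof}
Let $(\cE_R,\cF_R)$ be a deformation in $\fB_{\tau,h}$. Every homomorphism $\cE\to\cF$ lifts to it, so Proposition \ref{rigidity} applies. The image of the evaluation map is therefore $\cV_R$, its cokernel is flat, and $\End\cV_R\to\End\cV$ is surjective.

Apply this to the infinitesimal neighbourhoods of our point in a smooth chart of $\fB_{\tau,h}$. The cokernel of the universal evaluation map commutes with base change. By the local criterion for flatness and the properness of $W$, it is flat over a neighbourhood of the point. There the image is a flat family whose formation commutes with base change. The differential $d^0$ of the complex (\ref{complex}) for the endomorphisms of this family vanishes on all infinitesimal neighbourhoods of the point, and hence near it. So on a smaller neighbourhood the endomorphisms form a locally free algebra of rank $h$, compatibly with base change. This defines the morphism.

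Next lift the idempotents of $\Lambda$ in any way to a complete orthogonal system in $\Lambda_R=\End\cV_R$, which makes $\Lambda_R$ directed. We claim that $\cV_R$ is then standard. Suppose that (\ref{standard}) holds for indices less than $j$. Then $\cN_{j,R}$ is flat by Lemma \ref{layers}, and $\cV_{j,R}$ is flat as a summand of $\cV_R$. The map between them is injective on the closed fibre, so it is injective and its cokernel is a deformation of $\cS_j$. This proves the claim, and with Lemma \ref{layers} it gives the last assertion of the proposition.

It remains to check the infinitesimal criterion for smoothness at $(\cE,\cF)$. Let $R'\to R$ be surjective, and let $\Lambda_{R'}$ be an algebra, free over $R'$, with an isomorphism $\Lambda_{R'}\otimes_{R'}R\cong\Lambda_R$. Lift the idempotents to $\Lambda_{R'}$, and use (A1) to lift every $\cS_{\alpha,R}$ to $R'$. Suppose that $f_j\cV_R$ has been lifted, together with its sequences (\ref{standard}). Then $\cN_{j,R'}$ is a layered lift of $\cN_{j,R}$ lying below $\cS_{j,R'}$, so by (A2) the sequence (\ref{standard}) for $j$ lifts too. By induction we obtain a standard $\Lambda_{R'}$-sheaf $\cV_{R'}$ lifting $\cV_R$. Two more applications of (A2) lift $\cE_R$ and $\cF_R$ to extensions
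\[0\to\cS_{0,R'}\to\cE_{R'}\to\cV_{R'}\to0,\qquad 0\to\cV_{R'}\to\cF_{R'}\to\cS_{t+1,R'}\to0.\]
The action of $\Lambda_{R'}$ provides lifts of all homomorphisms $\cE\to\cF$, so $(\cE_{R'},\cF_{R'})$ lies in $\fB_{\tau,h}$. Its image in $\Alg_h$ is $\End\cV_{R'}$. The homomorphism $\Lambda_{R'}\to\End\cV_{R'}$ of free $R'$-modules lifts the given isomorphism over $R$, so it is an isomorphism, as required.
\end{proof}

\subsection{Stability}
We call the system \emph{balanced} if there are an integer $a>0$ and an integer-valued polynomial $Q$ such that the additive function
\[\epsilon(\cG)=aP(\cG)-\rk(\cG)\,Q\]
takes the values $-1,0,\dots,0,1$ on $\cS_0,\cS_1,\dots,\cS_t,\cS_{t+1}$. Comparing reduced Hilbert polynomials is the same as comparing the polynomials $\epsilon/\rk$.

\begin{lemma}\label{stable}
If the system is balanced, then for a general pair with core $\cV$ the sheaves $\cE$ and $\cF$ are stable and $(P(\cF),P(\cE))$ is a Harder--Narasimhan type.
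\end{lemma}
\begin{proof}
We have $\epsilon(\cF)=1$ and $\epsilon(\cE)=-1$, which gives the last statement. By (A3), (A4) and Lemma \ref{generic}, a general pair satisfies
\[\Hom(\cF,\cS_i)=0=\Hom(\cS_i,\cE)\quad\text{for all }i.\]
The sheaf $\cV$ is semistable with $\epsilon(\cV)=0$. So its subsheaves have $\epsilon\leq0$, with equality only for those in $\cA$. We use repeatedly that $\epsilon$ is integer-valued.

Let $\cG\subsetneq\cF$, let $\cG_0=\cG\cap\cV$, and let $\cG_1$ be the image of $\cG$ in $\cS_{t+1}$. If $\cG_1\neq\cS_{t+1}$ then $\epsilon(\cG_1)<1$ by stability, so $\epsilon(\cG_1)\leq0$. If $\cG_1=\cS_{t+1}$ then $\cV/\cG_0=\cF/\cG$ is nonzero and has no nonzero map to any $\cS_i$. In this case $\cG_0\notin\cA$, so $\epsilon(\cG_0)\leq-1$. In both cases $\epsilon(\cG)\leq0$, and so $\cF$ is stable.

Now let $0\neq\cG\subseteq\cE$. If $\cG\cap\cS_0\neq0$ then $\epsilon(\cG\cap\cS_0)<0$, while the image of $\cG$ in $\cV$ has $\epsilon\leq0$. Otherwise $\cG$ embeds in $\cV$, and $\cG\notin\cA$ because it contains no $\cS_i$. In both cases $\epsilon(\cG)\leq-1$. Hence $\epsilon(\cG)/\rk\cG<\epsilon(\cE)/\rk\cE$ when $\rk\cG<\rk\cE$, and so $\cE$ is stable.
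\end{proof}

\section{Existence of admissible systems}\label{sec systems}

This section proves the following result. Curves, surfaces and varieties of higher dimension are treated in turn.

\begin{prop}\label{existence}
Suppose that $W$ is not a rational or elliptic curve, and let $t,h\geq1$. There is a balanced $h$-admissible system on $W$ such that, for every $\cV$ as in Proposition \ref{core}, a general pair with core $\cV$ satisfies the hypotheses of Lemma \ref{M to B}.
\end{prop}

In dimensions one and two we use a simple criterion.

\begin{lemma}\label{criterion}
A system which satisfies \textup{(A1)} is $h$-admissible if $\Ext^2(\cS_\beta,\cS_\alpha)=0$ and $\dim\Ext^1(\cS_\beta,\cS_\alpha)\geq h$ for all $\alpha<\beta$.
\end{lemma}
\begin{proof}
Condition (A2) follows from \S\ref{prelim}(b). In (A3) the map $\cG\to\cS_i$ is surjective, and its kernel is an object of $\cA$ whose factors have indices less than $\beta$. So the induced map on $\Ext^1(\cS_\beta,-)$ is surjective. The argument for (A4) is dual.
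\end{proof}

\subsection{Curves}\label{curves}
Let $W$ be a curve of genus $g\geq2$. We use Hirschowitz's theorem (see \cite[Theorem 1.2]{RT} or \cite[Theorem A.7]{Hoffmann}): general bundles $\cG$ and $\cH$ of given ranks and degrees satisfy $\Hom(\cG,\cH)=0$ if $\mu(\cH)-\mu(\cG)\leq g-1$. Take general bundles $\cS_\alpha$ of ranks at least $h$, with $\cS_1,\dots,\cS_t$ of the same rank and degree, and with
\begin{equation}\label{slope condition}
\mu(\cS_0)<\mu(\cS_1)<\mu(\cS_{t+1})\leq\mu(\cS_0)+g-1.
\end{equation}
They are stable and form a system. All groups $\Ext^2$ vanish, and for $\alpha<\beta$ the Riemann--Roch theorem gives $\dim\Ext^1(\cS_\beta,\cS_\alpha)\geq(g-1)\rk\cS_\alpha\rk\cS_\beta$. So the system is $h$-admissible. Any pair with core $\cV$ has $\chi(\cE,\cF)<0$, so $\Ext^1(\cE,\cF)\neq0$.

To obtain a balanced system, fix $q>h$ and take all the degrees equal to $1$ and the ranks equal to
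\begin{equation}\label{ranks}
q+1,\ q,\ \dots,\ q,\ q-1.
\end{equation}
Then (\ref{slope condition}) holds. With $a=q$ and $Q=P(\cS_1)$ we have $\epsilon(\cG)=q\deg\cG-\rk\cG$, which takes the required values. This proves Proposition \ref{existence} for curves.

\subsection{Ideal sheaves of points}
Now let $\dim W\geq2$. Choose a large integer $c$ and disjoint finite reduced subsets $Z_\alpha\subset W$ with
\[|Z_0|=c+1,\qquad |Z_1|=\dots=|Z_t|=c,\qquad |Z_{t+1}|=c-1.\]
Put $\cS_\alpha=L_\alpha\otimes\cI_{Z_\alpha}$, with $L_\alpha\in\Pic^0(W)$ to be specified below. A nonzero map $\cS_\alpha\to\cS_\beta$ extends to an isomorphism $L_\alpha\to L_\beta$, which forces $Z_\beta\subseteq Z_\alpha$. So we have a system. It is balanced, with $a=1$ and $Q=P(\cO_W)-c$.

\begin{lemma}\label{ideal}
Every deformation of $\cS_\alpha$ has the form $L_{\alpha,R}\otimes\cI_{Z_{\alpha,R}}$, where $L_{\alpha,R}$ is a line bundle and $Z_{\alpha,R}$ is a disjoint union of sections of $W_R\to\Spec R$. In particular \textup{(A1)} holds.
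\end{lemma}
\begin{proof}
The deformation is a perfect complex, and away from $Z_\alpha$ it agrees with its determinant $L_{\alpha,R}$. Since $\dim W\geq2$, sections of $L_{\alpha,R}$ extend across $Z_\alpha$, so we get a map $\cS_{\alpha,R}\to L_{\alpha,R}$. It is injective on the closed fibre. Hence it is injective, and its cokernel is free of rank one over $R$ at each point of $Z_\alpha$. Line bundles and sections lift to $R'$ because $\Pic(W)$ and $W$ are nonsingular.
\end{proof}

\subsection{Surfaces}
Let $W$ be a surface with canonical bundle $\omega$, and let $p_g=h^0(\omega)$. Take every $L_\alpha$ trivial and $c>p_g$. Choose the points generally, so that no nonzero section of $\omega$ vanishes at $p_g$ of them. For $\alpha\neq\beta$ we then have
\begin{equation}\label{surface vanishing}
\Ext^2(\cS_\beta,\cS_\alpha)^*=\Hom(\cS_\alpha,\cS_\beta\otimes\omega)=H^0(\cI_{Z_\beta}\otimes\omega)=0.
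\end{equation}
For all $\alpha$ and $\beta$ we have $\chi(\cS_\beta,\cS_\alpha)=\chi(\cO_W)-|Z_\alpha|-|Z_\beta|$. So for large $c$ the system is $h$-admissible by Lemma \ref{criterion}, and every pair with core $\cV$ has $\Ext^1(\cE,\cF)\neq0$.

It remains to show that $\Ext^2(\cE,\cF)=0$ for a general pair. By Serre duality and (\ref{surface vanishing}) it is enough to have $\Hom(\cF,\cS_i\otimes\omega)=0$ for $1\leq i\leq t$. This holds if the connecting map
\[\Hom(\cV,\cS_i\otimes\omega)\to\Ext^1(\cS_{t+1},\cS_i\otimes\omega)\]
is injective. Its source has dimension at most $hp_g$. Let $\psi$ be a nonzero element of it, and write $Z=Z_{t+1}$.

On the first term of a composition series of $\cV$ on which it is nonzero, $\psi$ induces a nonzero map $\cS_j\to\cS_i\otimes\omega$, given by a section of $\omega$. The terms of the series are subbundles near $Z$. So $\psi$ is nonzero on the fibres at all but at most $p_g$ points of $Z$. The local to global spectral sequence gives an exact sequence
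\[\Ext^1(\cI_Z,\cV)\to H^0(\mathcal{E}xt^1(\cI_Z,\cV))\cong H^0(\cV|_Z)\to H^2(\cV),\]
which is functorial for sheaves that are locally free near $Z$. Also $h^2(\cV)\leq hp_g$. Hence the map which $\psi$ induces on $\Ext^1(\cI_Z,-)$ has rank at least $(c-1)-p_g-hp_g$. For large $c$ this is at least $hp_g$, and Lemma \ref{generic} applies. This proves Proposition \ref{existence} for surfaces.

\begin{rmk}\label{plane}
On $\PP^2$ the system can be taken to consist of vector bundles. Take $c$ large and even, and choose pairwise non-isomorphic slope stable bundles of rank two with $c_1=0$ and $c_2=c+1,c,\dots,c,c-1$. All groups $\Ext^2$ between them vanish, and $\chi(\cS_\beta,\cS_\alpha)=4-2c_2(\cS_\alpha)-2c_2(\cS_\beta)$. So Lemmas \ref{criterion} and \ref{M to B} apply. The system is balanced with $a=1$ and $Q=P(\cO_{\PP^2})-c/2$.
\end{rmk}

\subsection{Higher dimensions}
Let $\dim W\geq3$. The groups $\Ext^2$ need no longer vanish, and we argue directly. We choose the $L_\alpha$ generally in $\Pic^0(W)$, and claim that one of the following holds.
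\begin{enumerate}
\item[(I)] $H^1(L_\alpha^{-1}L_\beta)=0$ for $\alpha\neq\beta$.
\item[(II)] There is a morphism $f:W\to D$ to a nonsingular curve with $f_*\cO_W=\cO_D$ and $f^*:\Pic^0(D)\cong\Pic^0(W)$. Writing $L_\alpha=f^*M_\alpha$, we have $H^0(R^1f_*\cO_W\otimes M_\alpha^{-1}M_\beta)=0$ for all $\alpha,\beta$.
\end{enumerate}
If $H^1(\cO_W)=0$ then (I) is trivial. By the generic vanishing theorem \cite{GL}, a general $L\in\Pic^0(W)$ has $H^n(L)=0$ for $n$ less than the dimension of the Albanese image. So (I) also holds if this dimension is at least two. If it is one, let $f$ come from the Stein factorisation of the Albanese map. The surjection $\mathrm{Alb}(W)\to\mathrm{Alb}(D)$ has a left inverse, so it is an isomorphism. The Leray spectral sequence then gives $H^0(R^1f_*\cO_W)=0$, and (II) follows by semicontinuity.

Let $\cG$ be layered over $R$. The subschemes $Z_{\alpha,R}$ of Lemma \ref{ideal} are disjoint and are cut out by regular sequences of length at least three, so $\mathcal{E}xt^1(\cI_{Z_{\alpha,R}},\cO_{W_R})=0$. Hence the filtration of $\cG$ splits locally. The double dual $\widehat\cG$ is therefore a vector bundle, filtered with quotients $L_{\alpha,R}^{\oplus m_\alpha}$. There is an exact sequence
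\[0\to\cG\to\widehat\cG\to\cT_\cG\to0,\qquad \cT_\cG\cong\bigoplus_\alpha\cO_{Z_{\alpha,R}}^{\oplus m_\alpha},\]
whose formation commutes with base change.

\begin{lemma}\label{higher lifting}
For any two layered sheaves over $R'$ and any surjection $R'\to R$, the map $\Ext^1(\cH_{R'},\cG_{R'})\to\Ext^1(\cH_R,\cG_R)$ is surjective.
\end{lemma}
\begin{proof}
Over either ring $\Ext^n(\cT_\cH,\widehat\cG)=0$ for $n\leq2$, so $\Ext^1(\cH,\widehat\cG)=\Ext^1(\widehat\cH,\widehat\cG)$. The map from this group to $\Ext^1(\cH,\cT_\cG)$ factors through $\Ext^1(\widehat\cH,\cT_\cG)=0$. So there is an exact sequence
\[\Hom(\cH,\cT_\cG)\to\Ext^1(\cH,\cG)\to\Ext^1(\widehat\cH,\widehat\cG)\to0,\]
and it suffices to lift elements of its two outer groups.

By the local splitting, $\Hom(\cH,\cT_\cG)$ is a direct sum of modules $\Hom(\cO,\cO_z)$ and $\Hom(\cI_z,\cO_z)$, where $z$ is one of the sections. These are free of ranks $1$ and $\dim W$ and commute with base change.

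In case (I) the bundles $\widehat\cG$ and $\widehat\cH$ split as direct sums of the $L_{\alpha,R'}$. Then $\Ext^1(\widehat\cH,\widehat\cG)$ is a sum of copies of $H^1(\cO_W)\otimes R'$, and it commutes with base change. In case (II) the $L_{\alpha,R'}$ are pulled back from $D_{R'}$. For a bundle on $D_{R'}$ filtered by deformations of the $M_\alpha^{-1}M_\beta$, the Leray spectral sequence shows that $f^*$ is bijective on $H^1$. By induction on their filtrations, $\widehat\cG$ and $\widehat\cH$ are pullbacks, and $\Ext^1(\widehat\cH,\widehat\cG)$ may be computed on the curve, over $R'$ and over $R$. There \S\ref{prelim}(b) applies.
\end{proof}

This gives (A2). To prove (A3), let $\cG\to\cS_i$ be nonzero. The induced map $\widehat\cG\to L_i$ is surjective, since every nonzero map $L_\alpha\to L_i$ is an isomorphism. So $\cT_\cG\to\cT_{\cS_i}$ is surjective. As $\cS_\beta$ is locally free near the supports of these sheaves, the image of $\Ext^1(\cS_\beta,\cG)$ in $\Ext^1(\cS_\beta,\cS_i)$ contains the image of $\Hom(\cS_\beta,\cT_{\cS_i})$. The latter image has dimension at least $c-\dim\Hom(\cS_\beta,L_i)\geq c-1$.

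For (A4), a nonzero map $\cS_i\to\cH$ is injective. Its cokernel is an object of $\cA$ without the factor $\cS_0$, so it is locally free near $Z_0$. Hence $\Hom(\cH,\cT_{\cS_0})\to\Hom(\cS_i,\cT_{\cS_0})$ is surjective, and as before the map in (A4) has rank at least $c$. So the system is $h$-admissible when $c>h$.

Finally let $(\cE,\cF)$ be a stable pair with core $\cV$. In the exact sequence
\[\Hom(\cE,\widehat\cF)\to\Hom(\cE,\cT_\cF)\to\Ext^1(\cE,\cF)\]
the first term has dimension at most $(h+1)^2$ and the second at least $c-1$. So $\Ext^1(\cE,\cF)\neq0$ for large $c$. The other hypothesis of Lemma \ref{M to B} follows from Lemma \ref{higher lifting} and the last assertion of Proposition \ref{smooth}. This completes the proof of Proposition \ref{existence}.

\section{Universality of moduli spaces of unstable sheaves}\label{sec main}

We can now prove the results described in the introduction. Let $X$ be a scheme of finite type over $\Qbar$. We say that a complex scheme \emph{realises} $X$ if it has an open subscheme with a smooth surjective morphism to $X_\CC$.

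\subsection{An arbitrary base}

\begin{thm}\label{main}
Let $W$ be a polarised nonsingular complex projective variety of positive dimension.
\begin{enumerate}
\item[i)] If $W$ is a rational or elliptic curve, then every $M_{\tau,h}$ is empty.
\item[ii)] Otherwise, for every scheme $X$ of finite type over $\Qbar$ there are a Harder--Narasimhan type $\tau$ of length two and an integer $h$ such that both $M_{\tau,h}$ and $B_{\tau,h}$ realise $X$.
\end{enumerate}
\end{thm}
\begin{proof}
On a curve of genus at most one we have $\mu(\cF)>\mu(\cE\otimes\omega)$, so $\Ext^1(\cE,\cF)=\Hom(\cF,\cE\otimes\omega)^*=0$. This proves (i).

For (ii) we may replace $X$ by the disjoint union of the members of a finite affine open cover. So assume that $X$ is affine and nonempty. Take $t$, $h$ and $\fX\to X_\CC$ from Proposition \ref{algebras}, and a system from Proposition \ref{existence}. Put
\[\tau=\big(hP(\cS_1)+P(\cS_{t+1}),\ hP(\cS_1)+P(\cS_0)\big).\]
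Let $\Lambda$ be a complex point of $\fX$. Choose $\cV$ by Proposition \ref{core}, and take a general pair with core $\cV$. By Lemma \ref{stable} it is a point of $\fB_{\tau,h}$. By Proposition \ref{smooth} it has an open neighbourhood with a smooth morphism to $\fX$ whose image contains $\Lambda$. By Lemma \ref{M to B} we may shrink this neighbourhood so that $M_{\tau,h}\to B_{\tau,h}$ is smooth and surjective over it.

As $\Lambda$ varies these morphisms are given by the same rule, so they glue. We obtain an open substack $\fU\subseteq\fB_{\tau,h}$ and smooth surjective morphisms $\fU\to\fX\to X_\CC$. Since $X_\CC$ is a scheme, the composite factors through the open subscheme $U\subseteq B_{\tau,h}$ over which $\fU$ is a gerbe. The morphism $U\to X_\CC$ is smooth because $\fU\to U$ is smooth and surjective. So $U$ and its inverse image in $M_{\tau,h}$ are the required open subschemes.
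\end{proof}

\begin{cor}\label{murphy}
Let $W$ be as in Theorem \ref{main}(ii). For every scheme $X$ of finite type over $\Qbar$ and every closed point $x\in X_\CC$, some $M_{\tau,h}$ has a point whose complete local ring is a power series ring over $\widehat\cO_{X_\CC,x}$. In particular the spaces $M_{\tau,h}$ for this one $W$ can have arbitrarily many components through a point, embedded components, and generically non-reduced components of any multiplicity.
\end{cor}

By Remark \ref{plane}, on $\PP^2$ all this happens already at points representing vector bundles.

\subsection{Birational types}
For the rest of the paper $W$ is a curve of genus $g\geq2$ with Jacobian $J$. A moduli space of stable bundles of coprime rank and degree on $W$ is birational to the product of $J$ with a projective space \cite{KS}. For unstable bundles an arbitrary further factor appears.

\begin{thm}\label{birational}
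Let $X$ be an irreducible variety over $\Qbar$. There are a type $\tau$, both of whose factors have coprime rank and degree, and integers $h,n$, such that $M_{\tau,h}$ has a generically reduced irreducible component which is stably birational to $X_\CC\times J^n$.
\end{thm}
\begin{proof}
We may assume that $X$ is affine and nonsingular. Take $Y$, $t$ and $h$ from Proposition \ref{algebras}. Consider the fine moduli spaces of stable bundles of degree one with the ranks (\ref{ranks}). Systems form a nonempty open subset $S$ of their product.

Over $Y\times S$, starting from Poincar\'e bundles $\cS_\alpha$, form successively the total spaces of the relative extension sheaves with fibres
\[\Ext^1(\cS_j,\cN_j)\quad(j=1,\dots,t),\qquad \Ext^1(\cS_{t+1},\cV),\qquad \Ext^1(\cV,\cS_0).\]
The proof of Lemma \ref{layers} works over any base, so the corresponding groups $\Hom$ vanish. Hence these sheaves are vector bundles and their total spaces carry universal extensions \cite{Lange}. The resulting variety is nonsingular and irreducible. By \cite{KS} and Proposition \ref{algebras}(i) it is stably birational to $X_\CC\times J^{t+2}$. Let $T$ be its open subset where $\dim\End\cV=h$ and $\cE$ and $\cF$ are stable. It is nonempty by Proposition \ref{core} and Lemma \ref{stable}. The action of the universal algebra provides all homomorphisms $\cE\to\cF$, so there is a morphism $T\to\fB_{\tau,h}$.

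A lift to $T$ of a pair $(\cE,\cF)$ consists of
\begin{enumerate}
\item[(1)] a homomorphism $\phi:\cE\to\cF$ whose image is the whole image $\cV$ of the evaluation map;
\item[(2)] a lift of $\End\cV$ to $Y$ for which $\cV$ is standard and the resulting $\cS_\alpha$ form a point of $S$;
\item[(3)] isomorphisms of the $\cS_\alpha$ with the pullbacks of the Poincar\'e bundles.
\end{enumerate}
Each of these can be lifted along surjections $R'\to R$, by Propositions \ref{rigidity} and \ref{algebras}(ii) and the claim in the proof of Proposition \ref{smooth}. So $T\to\fB_{\tau,h}$ is smooth. Its image is a gerbe over a nonsingular irreducible open subscheme $U\subseteq B_{\tau,h}$.

Let $k=\CC(U)$. The ranks and degrees of $\cE$ and $\cF$ are coprime, since $q\deg-\rk$ takes the values $-1$ and $1$ on them. So there are Poincar\'e bundles over $U$, and its generic point lifts to $\fB_{\tau,h}$. Over this $k$-point the choices (1) form an open subset of a vector space. The choices (2) form an open subset of a rational variety, by Proposition \ref{algebras}(iii), and the choices (3) form a torsor under a split torus. So the fibre of $T$ over this point is $k$-rational. It is a $(\CC^*)^2$-torsor over the generic fibre of $T\to U$, and hence $U$ is stably birational to $T$. Finally $M_{\tau,h}$ restricts over $U$ to the projectivisation of a nonzero vector bundle.
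\end{proof}

\begin{rmk}\label{unavoidable}
Singularities can be removed by refining a stratification, but these birational types cannot. Suppose that the set of indecomposable bundles in the stratum $R_\tau$ of \cite{HK} is divided in any way into finitely many invariant locally closed subvarieties with geometric quotients. Then every component $Z$ of $(M_{\tau,h})_{\mathrm{red}}$ is birational to a component of one of these quotients.

Indeed the inverse image $\widetilde Z$ of $Z$ in $R_\tau$ is irreducible, and its generic point lies in an irreducible component $Z'$ of one of the pieces. As $Z'$ has a geometric quotient, all its orbits have the same dimension, so $\dim\End=h+1$ on $Z'$. The open part of $Z'$ where both factors are stable therefore lies over $M_{\tau,h}$. Since $\widetilde Z$ is a component of the inverse image of $M_{\tau,h}$, it has the same generic point as $Z'$. So the two quotients have the same function field.
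\end{rmk}

\subsection{Arbitrary slopes}
The types used so far are very close to being semistable. To reach other types we replace Lemma \ref{stable} by a dimension count, of the kind used in work on Lange's conjecture \cite{RT}.

\begin{lemma}\label{general extension}
Given $e\geq1$ there is an integer $N>e$ with the following property. Let $\cV$ be a semistable bundle of rank $e$ and slope $\nu$, let $n\geq N$, and suppose that $\nu<d/n\leq\nu+g-1$. If $\cB$ is a general bundle of rank $n-e$ and degree $d-e\nu$, then a general extension $0\to\cV\to\cF\to\cB\to0$ is stable.
\end{lemma}
\begin{proof}
Put $\mu=d/n$ and $\deg_\mu\cG=\deg\cG-\mu\rk\cG$. We may assume that $\cB$ is semistable. Note that $0<\deg_\mu\cB=e(\mu-\nu)\leq e(g-1)$.

Suppose that $\cG$ is a nonzero proper subbundle of $\cF$ with $\deg_\mu\cG\geq0$. Let $\cG_0=\cG\cap\cV$ and let $\cG_1$ be the image of $\cG$ in $\cB$. Nonzero subsheaves of $\cV$ have $\deg_\mu<0$, so $\cG_1\neq0$ and
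\[0\leq-\deg_\mu\cG_0\leq\deg_\mu\cG_1\leq e(g-1).\]
Thus $\cG_0$ and $\cG_1$ have finitely many possible ranks and degrees, and $\deg\cG_0\geq\nu\rk\cG_0-e(g-1)$. Semistable bundles of rank $e$ are bounded up to twisting by line bundles. So $\cG_0$ varies in Quot schemes whose dimensions are at most a constant $N_0$ depending only on $e$ and $W$.

Fix the ranks and degrees, and write $\cQ_1=\cB/\cG_1$. The stack of exact sequences $0\to\cG_1\to\cB\to\cQ_1\to0$ has dimension $-\chi(\cG_1,\cG_1)-\chi(\cQ_1,\cQ_1)-\chi(\cQ_1,\cG_1)$, and the stack of bundles $\cB$ has dimension $-\chi(\cB,\cB)$. So for general $\cB$ the subsheaves $\cG_1$, if there are any, form a scheme of dimension at most $\chi(\cG_1,\cQ_1)$.

For given $\cG_0$ and $\cG_1$, the class of $\cF$ lies in the kernel of the surjection $\Ext^1(\cB,\cV)\to\Ext^1(\cG_1,\cV/\cG_0)$. This kernel has codimension at least $-\chi(\cG_1,\cV/\cG_0)$. So the extensions containing such a $\cG$ have codimension at least
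\[-\chi(\cG_1,\cV/\cG_0)-\chi(\cG_1,\cQ_1)-N_0=-\chi(\cG_1,\cF/\cG)-N_0.\]
Now $\mu(\cG_1)\geq\mu\geq\mu(\cF/\cG)$, and the ranks of $\cG_1$ and $\cF/\cG$ are positive with sum at least $n-e$. Hence
\[-\chi(\cG_1,\cF/\cG)\geq(g-1)\rk\cG_1\rk(\cF/\cG)\geq n-e-1,\]
and $N=N_0+e+2$ suffices.
\end{proof}

\begin{thm}\label{slopes}
Let $W$ be a curve of genus $g\geq2$, let $X$ be a scheme of finite type over $\Qbar$ and let $\delta>0$. There is an integer $N$ with the following property. Let $\tau$ be any Harder--Narasimhan type of length two, with ranks $n_1,n_2\geq N$ and slopes $\mu_1>\mu_2$, such that
\[\mu_1-\mu_2\in[\delta,\,g-1-\delta]\cup[g-1+\delta,\,2g-2-\delta].\]
Then $M_{\tau,h}$ and $B_{\tau,h}$ realise $X$ for some $h$.
\end{thm}
\begin{proof}
We may assume that $X$ is affine and nonempty. Take $t$, $h$ and $\fX$ from Proposition \ref{algebras}. Fix an integer $q>\max(h,1/\delta)$ and put $e=hq$.

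Suppose first that $\mu_1-\mu_2\leq g-1-\delta$. There is an integer $p$ such that $\nu=p/q$ satisfies $\mu_2<\nu<\mu_1$. Take general bundles $\cS_1,\dots,\cS_t$ of rank $q$ and degree $p$. Take $\cS_{t+1}$ general of rank $n_1-e$ and degree $n_1\mu_1-e\nu$, and $\cS_0$ general of rank $n_2-e$ and degree $n_2\mu_2-e\nu$. Then $\mu(\cS_0)<\nu<\mu(\cS_{t+1})$ and
\[\mu(\cS_{t+1})-\mu(\cS_0)\leq\frac{N}{N-e}(\mu_1-\mu_2).\]
So if $N$ is large in terms of $e$, $g$ and $\delta$, then (\ref{slope condition}) holds and we have an $h$-admissible system by \S\ref{curves}. Take $N$ large enough for Lemma \ref{general extension} as well.

For each complex point $\Lambda$ of $\fX$, choose $\cV$ by Proposition \ref{core}. It is semistable of rank $e$ and slope $\nu$, and it involves only $\cS_1,\dots,\cS_t$. Being a system is an open condition, so we may now move $\cS_0$ and $\cS_{t+1}$ to general position. Lemma \ref{general extension}, applied to $\cV$ and to its dual, then gives a pair with core $\cV$ of type $\tau$ in which $\cF$ and $\cE$ are stable. The proof of Theorem \ref{main} now shows that $B_{\tau,h}$ and $M_{\tau,h}$ realise $X$.

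Suppose next that $\mu_1-\mu_2\geq g-1+\delta$. The operation $(\cE,\cF)\mapsto(\cF,\cE\otimes\omega)$ replaces $\tau$ by a type $\tau'$ whose slopes differ by $2g-2-(\mu_1-\mu_2)$. So $B_{\tau',h}$ realises $X$ by the first case. By relative Serre duality the operation replaces the two-term complex (\ref{complex}) by its dual. It therefore identifies the scheme $B_{\tau,h'}$ with $B_{\tau',h}$, where $h'=h+\chi(\cE,\cF)$. On $B_{\tau,h'}$ we have $\dim\Ext^1(\cE,\cF)=h>0$. So $M_{\tau,h'}\to B_{\tau,h'}$ is smooth and surjective by Lemma \ref{M to B}, and both spaces realise $X$.
\end{proof}

\begin{rmk}
The upper limit $2g-2$ cannot be improved. If $\mu_1-\mu_2>2g-2$ then every extension splits. If $\mu_1-\mu_2=2g-2$, a non-split extension exists only when $\cF\cong\cE\otimes\omega$, and it is then unique up to a scalar, so these bundles are classified by a moduli space of stable bundles. The only difference left undecided is $g-1$. Our construction does not reach it, because on a curve every pair with a core has $\chi(\cE,\cF)<0$.
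\end{rmk}

\end{document}
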